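\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Recovery by conservation of energy]{Recovery of the nonlinearity from modified scattering data by conservation of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Murphy proved that the localized coefficient $a$ in the one-dimensional equation
\[
(i\partial_t+\Delta)u=[1+a]|u|^2u
\]
is determined by the small-data modified scattering map. We give a short proof of their theorem by showing that the second moment of the modified scattering state equals the energy of the initial data. The proof involves no expansion of the map, uses only its modulus, and requires no regularity of $a$.
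\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the initial-value problem
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta)u=[1+a]|u|^2u,\\
u|_{t=0}=u_0
\end{cases}
\end{equation}
on the line, with $a=a(x)$ real-valued and localized. Chen and Murphy \cite{CM} showed that small solutions scatter after a logarithmic correction of the phase, and that $a$ can be recovered from the resulting scattering states. Our purpose is to give a simpler proof of the recovery theorem.

We work with the following coefficients.

\begin{definition}[Admissible]\label{D:admissible}
A function $a:\R\to\R$ is \emph{admissible} if $a\in L^1\cap L^\infty$ and $xa\in L^2$.
\end{definition}

The coefficients in \cite{CM} must in addition satisfy $\partial_x a\in L^1$. Under that extra hypothesis, both theorems below are due to Chen and Murphy. The first one serves to define the map under study. Here $\F$ is the Fourier transform and $H^{1,1}$ is the weighted Sobolev space recalled in Section~\ref{S:notation}.

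\begin{theorem}[Modified scattering]\label{T1}
Let $a$ be admissible and let $u_0$ be sufficiently small in $H^{1,1}$. Then \eqref{nls} has a unique solution $u\in C([0,\infty);H^1)$, and
\begin{equation}\label{def:w}
w(t):=\exp\biggl\{i\int_0^t|\F e^{-is\Delta}u(s)|^2\tfrac{ds}{2s+1}\biggr\}\F e^{-it\Delta}u(t)
\end{equation}
converges in $L_\xi^\infty$ to a limit $w_+$ as $t\to\infty$.
\end{theorem}

\begin{definition}[Modified scattering map]\label{D:map}
Let $B\subset H^{1,1}$ be an open ball about the origin on which the conclusion of Theorem~\ref{T1} holds. The \emph{modified scattering map} $S_a:B\to L^\infty$ sends $u_0$ to $w_+$.
\end{definition}

The main theorem reads as follows.

\begin{theorem}[The modified scattering map determines the nonlinearity]\label{T2}
Let $a$ and $b$ be admissible, with modified scattering maps $S_a:B\to L^\infty$ and $S_b:B'\to L^\infty$. Suppose that $S_a=S_b$ on $B\cap B'$, or merely that $|S_a(u_0)|=|S_b(u_0)|$ for all $u_0\in B\cap B'$. Then $a=b$ almost everywhere.
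\end{theorem}

The coefficients considered in \cite{CM} are continuous, so for them the conclusion is $a\equiv b$.

The recovery of a nonlinearity from scattering data goes back to Morawetz and Strauss \cite{MorStr, Strauss}; for Schr\"odinger equations, see e.g. \cite{Weder, Murphy, KMV}. The usual method isolates the first nonlinear term of the scattering map at small amplitude (the Born approximation). The work \cite{CM} carried this method over to modified scattering. It was followed by stability estimates \cite{CM2} and by an extension to equations with a repulsive delta potential \cite{Xie}.

The proof in \cite{CM} has three stages. Sharp decay and a rate of convergence in Theorem~\ref{T1} are obtained from a bootstrap argument involving local smoothing and a trilinear estimate. These bounds are used to expand $S_a(\eps\varphi)$ up to errors of order $\eps^4$, which identifies the integrals $\int_0^\infty\!\int a|e^{it\Delta}\varphi|^4\,dx\,dt$. Finally, $a$ is extracted from these integrals by deconvolution.

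We replace all three stages by the exact identity
\begin{equation}\label{identity}
\int_\R\xi^2|S_a(u_0)|^2\,d\xi=E_a(u_0):=\int_\R|\partial_xu_0|^2+\tfrac12[1+a]|u_0|^4\,dx,
\end{equation}
valid for all sufficiently small $u_0$. It says that the conserved energy is eventually all kinetic. The phase correction is invisible on the left-hand side, while the right-hand side displays $\int a|u_0|^4\,dx$. Theorem~\ref{T2} is an immediate consequence. Note that it matters here that $S_a$ acts on data at $t=0$ rather than at $t=-\infty$.

To prove \eqref{identity}, we must show that the potential energy disperses and that no kinetic energy escapes to infinite frequency. Both facts follow from the single bound
\[
\int_1^\infty\|(x+2it\partial_x)u(t)\|_{L^2}^2\,\tfrac{dt}{t^2}<\infty,
\]
which comes from a monotonicity formula. We need neither the sharp decay of $u$ nor any rate of convergence.

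The tools are not new. The pseudoconformal identity is due to Ginibre and Velo \cite{GV}. For $a=0$, our monotonicity formula is that of Tsutsumi and Yajima \cite{TY}. Identities such as \eqref{identity} are familiar in short-range scattering, and our proof of \eqref{identity} adapts the argument by which Burq, Georgiev, Tzvetkov, and Visciglia \cite{BGTV} upgrade $L^2$ scattering to $H^1$ scattering. In particular, we take from them the comparison of $\partial_xu$ with $\frac{ix}{2t}u$ and the differential inequality for truncated moments. See also \cite{CCH} for the large-time behavior of the rescaled density in long-range problems. What we add is that these arguments tolerate a rough coefficient of either sign, that they need only the convergence of $|\hat u(t)|$, and that the resulting identity solves the inverse problem.

Section~\ref{S:notation} fixes notation and derives the pseudoconformal identity. Section~\ref{S:direct} gives a short proof of Theorem~\ref{T1}, included so that even the existence of $S_a$ need not be quoted. Section~\ref{S:inverse} proves Theorem~\ref{T2}. It uses no estimate from Section~\ref{S:direct} and may be read directly after Section~\ref{S:notation}.

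%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminary results}\label{S:notation}

The notation $A\lesssim B$ means $A\leq CB$, where $C$ may depend on $a$. Integrals without limits are taken over $\R$. We set $\langle x\rangle=\sqrt{1+x^2}$ and
\[
\|u\|_{H^{1,1}}=\|\langle\partial_x\rangle\langle x\rangle u\|_{L^2},\qquad \|u\|_\Sigma=\|u\|_{H^1}+\|xu\|_{L^2}\lesssim\|u\|_{H^{1,1}}.
\]
The Fourier transform is $\F h(\xi)=\hat h(\xi)=(2\pi)^{-\frac12}\int e^{-ix\xi}h(x)\,dx$.

We quote only the standard local theory (see \cite[Chapter~3 and Lemma~6.5.2]{Cazenave}). For real $a\in L^\infty$ and $u_0\in\Sigma$, equation \eqref{nls} has a unique maximal solution in $C_tH^1\cap C_t^1H^{-1}$, which continues as long as its $H^1$-norm stays bounded. It conserves $\|u\|_{L^2}$ and $E_a(u)$, belongs to $C_t\Sigma$, and satisfies
\begin{equation}\label{continuity}
\partial_t\rho+2\partial_xp=0\qtq{and}\tfrac{d}{dt}\int x^2\rho\,dx=4\int xp\,dx,
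\end{equation}
where
\[
\rho:=|u|^2\qtq{and}p:=\Im(\bar u\,\partial_xu).
\]

Throughout the paper, $a$ is admissible and $u$ is the solution with $\|u_0\|_{H^{1,1}}=\eps\leq1$. The conservation laws and the inequality $\|u\|_{L^4}^4\leq\|u\|_{L^2}^3\|\partial_xu\|_{L^2}$ give $\|\partial_xu\|_{L^2}^2\lesssim\eps^2+\eps^3\|\partial_xu\|_{L^2}$. Thus $u$ is global, and by Sobolev embedding and \eqref{continuity},
\begin{equation}\label{H1}
\|u(t)\|_{L^\infty}\lesssim\|u(t)\|_{H^1}\lesssim\eps\qtq{and}\|xu(t)\|_{L^2}\lesssim\eps\langle t\rangle\qtq{for}t\geq0.
\end{equation}

For $t>0$ we have $e^{it\Delta}=M(t)D(t)\F M(t)$, where $M(t)=e^{ix^2/4t}$ and $[D(t)h](x)=(2it)^{-\frac12}h(\frac{x}{2t})$. Accordingly,
\begin{equation}\label{def:v}
u(t)=M(t)D(t)v(t),\qtq{where}v(t):=\F M(t)f(t),\quad f(t):=e^{-it\Delta}u(t).
\end{equation}
The operator $J=x+2it\partial_x=e^{it\Delta}xe^{-it\Delta}$ satisfies $\|Ju\|_{L^2}=\|xf\|_{L^2}=\|\partial_\xi v\|_{L^2}$. Since $\bar u\,Ju=(x\rho-2tp)+it\,\partial_x\rho$, we also have the pointwise bounds
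\begin{equation}\label{pointwise}
|x\rho-2tp|\leq|u||Ju|\qtq{and}t|\partial_x\rho|\leq|u||Ju|.
\end{equation}

We write the pseudoconformal identity in a form in which $a$ is not differentiated.

\begin{lemma}[Pseudoconformal identity]\label{L:PC}
The quantity
\[
P(t):=\|Ju(t)\|_{L^2}^2+2t^2\int[1+a]\rho^2\,dx
\]
satisfies
\[
P'(t)=-4t\int x[1+a]\rho\,\partial_x\rho\,dx=2t\int\rho^2\,dx-4t\int xa\rho\,\partial_x\rho\,dx.
\]
\end{lemma}

\begin{proof}
If $(i\partial_t+\Delta)u=F$, then integration by parts gives
\[
\tfrac{d}{dt}\int xp\,dx=\Im\int\partial_t\bar u\,(u+2x\partial_xu)\,dx=2\|\partial_xu\|_{L^2}^2+\Re\int\bar F(u+2x\partial_xu)\,dx.
\]
The equality of the outer terms holds whenever $u\in C_t\Sigma$ and $\langle x\rangle F\in C_tL^2$. Indeed, mollifying $u$ and $F$ in $x$ preserves the linear equation and justifies the computation, and the time-integrated identity is continuous in these norms. Taking $F=[1+a]\rho u$, we find
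\[
\tfrac{d}{dt}\int xp\,dx=2E_a(u_0)+\int x[1+a]\rho\,\partial_x\rho\,dx.
\]
On the other hand, expanding $|Ju|^2$ shows that
\[
P(t)=\int x^2\rho\,dx-4t\int xp\,dx+4t^2E_a(u_0).
\]
Differentiating and using \eqref{continuity} gives the first formula for $P'$. The second follows from $\int\rho^2\,dx=-2\int x\rho\,\partial_x\rho\,dx$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{The Direct Problem}\label{S:direct}

Here we check that $S_a$ exists. We follow the scheme of Hayashi and Naumkin \cite{HN}, with Lemma~\ref{L:PC} taking the place of the local smoothing estimates used in \cite{CM}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Only the convergence of $w(t)$ remains to be shown. For $T\geq1$, let
\[
X=X(T):=\sup_{1\leq t\leq T}\bigl\{\|\hat f(t)\|_{L^\infty}+t^{-\frac18}\|Ju(t)\|_{L^2}\bigr\}.
\]
This is continuous in $T$, and $X(1)\lesssim\eps$ by \eqref{H1}. Put $U(t)=\F M(t)\F^{-1}$, so that $v=U\hat f$. By Cauchy--Schwarz,
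\begin{equation}\label{U}
\|(U^{\pm1}-1)h\|_{L^\infty}\lesssim\bigl\|\tfrac{M(t)-1}{x}\bigr\|_{L^2}\|\partial_\xi h\|_{L^2}\lesssim t^{-\frac14}\|\partial_\xi h\|_{L^2}.
\end{equation}
Hence, for $1\leq t\leq T$,
\begin{equation}\label{decay}
\|v-\hat f\|_{L^\infty}\lesssim t^{-\frac18}X\qtq{and}(2t)^{\frac12}\|u\|_{L^\infty}=\|v\|_{L^\infty}\lesssim X.
\end{equation}

To estimate $Ju$, consider
\[
Q(t):=P(t)-2t^2\int\rho^2\,dx=\|Ju\|_{L^2}^2+2t^2\int a\rho^2\,dx.
\]
The last term is $\mathcal{O}(X^4)$ by \eqref{decay}, because $a\in L^1$. As $\rho\in C_tH^1$ and $p\in C_tL^2$, \eqref{continuity} gives $\frac{d}{dt}\int\rho^2\,dx=4\int p\,\partial_x\rho\,dx$. Combining this with Lemma~\ref{L:PC}, \eqref{pointwise}, and \eqref{decay}, we obtain
\begin{align*}
Q'(t)&=4t\int(x\rho-2tp)\,\partial_x\rho\,dx-4t\int xa\rho\,\partial_x\rho\,dx\\
&\leq4\|u\|_{L^\infty}^2\|Ju\|_{L^2}^2+4\|xa\|_{L^2}\|u\|_{L^\infty}^3\|Ju\|_{L^2}\lesssim t^{-\frac34}X^4.
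\end{align*}
Therefore $\|Ju(t)\|_{L^2}^2\lesssim\eps^2+t^{\frac14}X^4$ on $[1,T]$.

To estimate $\hat f$, we use \eqref{def:v} to write \eqref{nls} as
\[
i\partial_t\hat f=\tfrac1{2t}U^{-1}(|v|^2v)+e^{it\xi^2}\F(a|u|^2u).
\]
By \eqref{def:w}, $|\partial_tw|=\bigl|i\partial_t\hat f-\frac1{2t+1}|\hat f|^2\hat f\bigr|$. Using \eqref{U}, \eqref{decay}, and the bound $\|\partial_\xi(|v|^2v)\|_{L^2}\lesssim t^{\frac18}X^3$, we deduce that
\begin{equation}\label{dtw}
\begin{aligned}
|\partial_tw|&\lesssim t^{-1}\bigl|(U^{-1}-1)(|v|^2v)\bigr|+t^{-1}\bigl||v|^2v-|\hat f|^2\hat f\bigr|+t^{-2}|\hat f|^3+\|a\|_{L^1}\|u\|_{L^\infty}^3\\
&\lesssim t^{-\frac98}X^3
\end{aligned}
\end{equation}
uniformly in $\xi$. In particular, $\|\hat f(t)\|_{L^\infty}=\|w(t)\|_{L^\infty}\lesssim\eps+X^3$ on $[1,T]$.

Altogether, $X\lesssim\eps+X^2+X^3$. For small $\eps$, continuity yields $X(T)\lesssim\eps$ for all $T$, and then \eqref{dtw} shows that $w(t)$ converges in $L^\infty$.
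\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{The Inverse Problem}\label{S:inverse}

Since $|w(t)|=|\hat f(t)|=|\hat u(t)|$, the definition of $S_a$ implies that $|\hat u(t)|\to|S_a(u_0)|$ in $L^\infty$. This is the only property of $S_a$ that we will use, and it reduces \eqref{identity} to the following statement.

\begin{proposition}[Energy of the scattering state]\label{P:energy}
Let $\eps$ be sufficiently small, and suppose that $|\hat u(t)|\to W$ in $L^\infty$ as $t\to\infty$. Then $\|\xi W\|_{L^2}^2=E_a(u_0)$.
\end{proposition}

All errors in the proof will be controlled by
\[
j(t):=t^{-1}\|Ju(t)\|_{L^2}.
\]
For example, \eqref{pointwise} and \eqref{H1} give
\begin{equation}\label{rho}
\|\rho\|_{L^\infty}\leq\|\partial_x\rho\|_{L^1}\leq\|u\|_{L^2}\,j\lesssim\eps j\qtq{and}\|\partial_x\rho\|_{L^2}\leq\|u\|_{L^\infty}\,j\lesssim\eps j.
\end{equation}

\begin{lemma}\label{L:monotone}
If $\eps$ is sufficiently small, then $\int_1^\infty j(t)^2\,dt\lesssim\eps^2$.
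\end{lemma}

\begin{proof}
By Lemma~\ref{L:PC},
\[
\frac{d}{dt}\frac{P(t)}{t}=-j^2-2\int a\rho^2\,dx-4\int xa\rho\,\partial_x\rho\,dx.
\]
For small $\eps$, \eqref{rho} implies
\[
2\int|a|\rho^2\,dx+4\int|xa\rho\,\partial_x\rho|\,dx\leq C\bigl(\|a\|_{L^1}+\|xa\|_{L^2}\bigr)\eps^2j^2\leq\tfrac12j^2.
\]
This shows both that $P\geq0$ and that $(P/t)'\leq-\frac12j^2$. Thus $\int_1^\infty j^2\,dt\leq2P(1)\lesssim\eps^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:energy}]
We may assume $u_0\neq0$. By Lemma~\ref{L:monotone}, there are times $t_n\to\infty$ with $t_nj(t_n)^2\to0$. For $R>0$ and $t\geq1$, define
\[
\chi_R(\xi)=\frac{\xi}{1+(\xi/R)^2}\qtq{and}m_R(t)=\|\chi_R(\tfrac{x}{2t})u(t)\|_{L^2}=\|\chi_Rv(t)\|_{L^2}>0,
\]
with $v$ as in \eqref{def:v}. Note that $\chi_R\in L^2\cap L^\infty$, that $|\chi_R'|\leq1$, and that $|\chi_R(\xi)|$ increases to $|\xi|$ as $R\to\infty$.

We first find the limit of $m_R(t_n)$. As $|M(t)-1|\leq t^{-\frac12}|x|$, we have
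\[
\|v(t)-\hat f(t)\|_{L^2}\leq t^{-\frac12}\|xf(t)\|_{L^2}=t^{\frac12}j(t).
\]
Consequently, for each fixed $R$,
\begin{equation}\label{m-limit}
\bigl|m_R(t_n)-\|\chi_RW\|_{L^2}\bigr|\leq\|\chi_R\|_{L^\infty}t_n^{\frac12}j(t_n)+\|\chi_R\|_{L^2}\bigl\||\hat u(t_n)|-W\bigr\|_{L^\infty}\to0.
\end{equation}

Next, we bound the variation of $m_R$ uniformly in $R$. By \eqref{continuity} and \eqref{pointwise},
\[
\bigl|\tfrac{d}{dt}m_R^2\bigr|=t^{-2}\biggl|\int(\chi_R\chi_R')(\tfrac{x}{2t})\,(x\rho-2tp)\,dx\biggr|\leq t^{-1}m_R\,j,
\]
so that $|m_R'|\leq j/2t$. We integrate from $t$ to $t_n$ and send $n\to\infty$. By \eqref{m-limit}, Cauchy--Schwarz, and Lemma~\ref{L:monotone},
\[
\bigl|m_R(t)-\|\chi_RW\|_{L^2}\bigr|\leq\int_t^\infty\frac{j(s)}{2s}\,ds\lesssim t^{-\frac12},
\]
with a constant independent of $R$. Letting $R\to\infty$ and using monotone convergence, we find that $\xi W\in L^2$ and
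\[
\bigl|\|\tfrac{x}{2t}u(t)\|_{L^2}-\|\xi W\|_{L^2}\bigr|\lesssim t^{-\frac12}.
\]

Now $\|\frac{x}{2t}u+i\partial_xu\|_{L^2}=\frac12j$ and $j(t_n)\to0$, so $\|\partial_xu(t_n)\|_{L^2}\to\|\xi W\|_{L^2}$. Moreover, by conservation of energy and \eqref{rho},
\[
\bigl|E_a(u_0)-\|\partial_xu(t_n)\|_{L^2}^2\bigr|\lesssim\|\rho(t_n)\|_{L^1}\|\rho(t_n)\|_{L^\infty}\lesssim j(t_n)\to0.
\]
The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\varphi\in C_c^\infty(\R)$. For small $\lambda>0$, the function $u_0=\lambda\varphi$ lies in $B\cap B'$, and Proposition~\ref{P:energy} applies to both equations with the same limit $W=|S_a(u_0)|=|S_b(u_0)|$. Hence $E_a(\lambda\varphi)=E_b(\lambda\varphi)$, that is,
\[
\int(a-b)|\varphi|^4\,dx=0.
\]
Take $\varphi(x)=h^{-\frac14}\phi(\frac{x-x_0}{h})$, where $\phi\in C_c^\infty(\R)$ and $\|\phi\|_{L^4}=1$. Sending $h\to0$ gives $a(x_0)=b(x_0)$ at every Lebesgue point $x_0$ of $a-b$.
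\end{proof}

\end{document}
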